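\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=0.4ex}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Pnai}{\textup{(P\textsubscript{nai})}}
\newcommand{\Cond}[1]{\textup{(C$_{#1}$)}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Bic}{Bic}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
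\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\thisname}{}
\newtheorem*{genericthm}{\thisname}
\newenvironment{named}[1]{\renewcommand{\thisname}{#1}\begin{genericthm}}{\end{genericthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Ping-pong partners for arbitrary elements]{Ping-pong partners for arbitrary elements of\\ discrete Zariski-dense subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a discrete Zariski-dense subgroup of a connected non-compact simple Lie group $G$ with trivial center. We prove that every non-trivial $h\in\Gamma$ has a \emph{ping-pong partner}, an element $\gamma\in\Gamma$ of infinite order with $\langle h,\gamma\rangle=\langle h\rangle\ast\langle\gamma\rangle$. The only possible exceptions form an explicit family of elements of $\SL_n(\R)$ with $n$ odd. In particular, every non-trivial element of $\PSL_n(\Z)$ has a partner when $n$ is even.

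Bekka, Cowling and de la Harpe asked whether finitely many non-trivial elements always have a common partner. We answer this positively, in every Lie type, whenever the limit set of $\Gamma$ is not the whole Furstenberg boundary. With no assumption on the limit set, we do so when the opposition involution of $G$ is trivial, in real rank two except for $\SL_3(\R)$, and for $\PSL_4(\Z)$. We also prove the folklore conjecture that the partners of a bicyclic unit of an integral group ring are dense in the group generated by the bicyclic units.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The free subgroups given by Tits' alternative \cite{Tits72} are generated by high powers of elements selected for their dynamics. Much less is known when one generator is imposed. Let $h$ be a non-trivial element of a group $\Gamma$. An element $\gamma\in\Gamma$ of infinite order is a \emph{(ping-pong) partner} of $h$ if the canonical map $\langle h\rangle\ast\langle\gamma\rangle\to\langle h,\gamma\rangle$ is an isomorphism. The group $\Gamma$ has \emph{property} \Pnai{} if the elements of any finite subset of $\Gamma\setminus\{1\}$ have a common partner. Bekka, Cowling and de la Harpe \cite{BCH} introduced this property, established it in real rank one, and raised the following problem (see also \cite[Question 17]{dlH}).

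\begin{question}\label{que:BCH}
Do Zariski-dense subgroups of connected semisimple Lie groups with trivial center and no compact factors have property \Pnai{}?
\end{question}

Soifer and Vishkautsan \cite{SV} found common partners in $\PSL_n(\Z)$ for elements whose semisimple part is biproximal or of finite order. Poznansky \cite[Theorem 6.5]{Poz} announced a positive answer outside the types $\mathrm A_n$, $\mathrm D_{2n+1}$ and $\mathrm E_6$; a gap in that proof is described in \cite[Remark 3.15]{JTT}. Janssens, Temmerman and Thilmany \cite[Theorem 3.23]{JTT} settled the case of torsion elements in inner forms of $\SL_n$. They also observed that a torsion element of a product can only have a partner if it generates a group that embeds in one factor, so the heart of the question concerns simple groups. The $\mathrm C^*$-algebraic consequences of \Pnai{} are now known for linear groups by other methods \cite{Vig}, which do not produce partners.

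One difficulty lies outside the reach of these works. In the types excluded by Poznansky, an element $h$ may rotate its attracting subspace, or that of its inverse, in every representation. The orbits of $h$ then accumulate on tori, which may cut the repelling hyperplane of a candidate partner. This can happen for an open set of hyperplanes, so general position does not help, and neither does replacing $h$ by a power. Elements of this kind occur in $\SL_n(\Z)$ for $n=3$, $n=6$ and many other $n$. They are the main subject of this article.

\subsection{Outline}
Section~\ref{sec:good} reduces the search for partners to finding one \emph{good flag} in the limit set $\Lambda$ of $\Gamma$, and disposes of torsion elements. Section~\ref{sec:cyclic} describes the tori on which the orbits of $h$ accumulate. It treats the \emph{balanced} elements, for which the tori reduce to points in a suitable representation. Up to there the ideas are close to those of \cite{Tits72,Poz,JTT}.

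The remaining elements are handled by a dichotomy. In Section~\ref{sec:notfull} we show that if the tori persistently cut the hyperplanes, then $\Lambda$ is a union of panels of some type. This property spreads along the Dynkin diagram until $\Lambda$ is the whole boundary. In that case every flag is available, and Section~\ref{sec:full} builds a good one from the fixed points of the rotation. The main theorems are assembled in Section~\ref{sec:main}. We now state them.

\subsection{Partners for one element}
Let $n\geq 3$ be odd. We call $h\in\SL_n(\R)$ a \emph{spiral} if it has a simple real eigenvalue whose modulus is strictly the largest or strictly the smallest, and no other eigenvalue has a positive power that is real. A subset of $\Gamma$ will be called \emph{dense} if it is dense for the join of the Zariski and profinite topologies.

\begin{named}{Excerpt of Theorem~\ref{thm:single}}
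Let $G$ be a connected non-compact simple Lie group with trivial center, let $\Gamma<G$ be discrete and Zariski-dense, and let $h\in\Gamma\setminus\{1\}$. Unless $G=\SL_n(\R)$ with $n$ odd and $h$ is a spiral, the partners of $h$ form a dense subset of $\Gamma$.
\end{named}

Thus no element is exceptional in $\PSL_{2n}(\Z)$, nor in any lattice of a simple group other than $\SL_{2n+1}(\R)$. Corollary~\ref{cor:semisimple} gives the semisimple version.

\subsection{Simultaneous partners}
\begin{named}{Excerpt of Theorem~\ref{thm:simultaneous}}
Let $G$ and $\Gamma$ be as above. Then $\Gamma$ has property \Pnai{} in each of the following cases:
\begin{enumerate}
\item the limit set of $\Gamma$ is not the whole Furstenberg boundary;
\item the opposition involution of the restricted root system of $G$ is trivial;
\item $G$ has real rank two and is not $\SL_3(\R)$;
\item $G=\PSL_4(\R)$ and $\Gamma\leq\PSL_4(\Z)$.
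\end{enumerate}
\end{named}

To our knowledge, \Pnai{} was not previously known for $\PSL_n(\Z)$ for any $n\geq 3$.

\subsection{Bicyclic units}
The work \cite{JTT} was motivated by a folklore conjecture on the units of the group ring $R\mathsf G$ of a finite group \cite[Conjecture 6.8]{JTT}. It predicts that a bicyclic unit has many partners in the group $\Bic_R(\mathsf G)$ generated by all bicyclic units. A variant for certain torsion units is proved in \cite[Corollary 6.11]{JTT}. We obtain the conjecture itself, with the same meaning of ``many''.

\begin{named}{Corollary~\ref{cor:bicyclic}}
Let $R$ be the ring of integers of a number field and let $\mathsf G$ be a finite group. The common partners of finitely many non-trivial bicyclic units form a dense subset of $\Bic_R(\mathsf G)$.
\end{named}

\subsection{What remains open}
We do not settle Question~\ref{que:BCH} in full. We leave open the existence of partners for spirals, and of common partners when the opposition involution is non-trivial and the limit set is full, apart from the cases in Theorem~\ref{thm:simultaneous}. We also do not treat elliptic elements of infinite order, which only occur in non-discrete groups. Spirals are a real obstruction to our method: by Remark~\ref{rem:spirals}, a partner for one spiral of $\SL_3(\Z)$ would answer a question of Dey and Hurtado \cite{DH} in the negative.

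\section{Good flags}\label{sec:good}

In this section we fix notation and show that one flag in the limit set suffices to play ping-pong. Unless stated otherwise, $G$ is a connected non-compact simple Lie group with trivial center. We view it as the identity component of a real algebraic group, also when $G$ is complex.

A property holds for \emph{generic} points of an irreducible real variety if it holds outside a proper algebraic subset. We use that the boundary of a semialgebraic set, and the set of critical values of a smooth semialgebraic map, lie in proper algebraic subsets \cite[\S2.8, \S9.6]{BCR}.

\subsection{Flags and limit sets}
We refer to \cite{BT} for the structure theory. Let $\fa$ be a Cartan subspace of the Lie algebra $\fg$, with restricted root system $\Sigma$, simple roots $\Delta$, fundamental weights $\omega_\alpha$ and Weyl group $W$. Let $w_0\in W$ be the longest element and $\iota=-w_0$ the opposition involution. For $I\subset\Delta$, the reflections $s_\alpha$ with $\alpha\in I$ generate the subgroup $W_I$. Let $P=MAN$ be the minimal parabolic subgroup, and $N^-$ the opposite of $N$. The points of $\cF=G/P$ are called \emph{flags}.

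We write $\pos(gP,g'P)=w$ if $g^{-1}g'\in Pw_0wP$. Thus the flags $\zeta$ with $\pos(w_0P,\zeta)=w$ form the cell $N^-wP$, and opposite flags have position $1$. We say that $\zeta$ is \emph{$\alpha$-transverse to} $\eta$ if $\pos(\eta,\zeta)$ fixes $\omega_\alpha$. This is equivalent to $\eta$ being $\iota\alpha$-transverse to $\zeta$. It depends on $\zeta$ only through its \emph{$\alpha$-vertex}, which is its image in $G/P_\alpha$, where $P_\alpha\supset P$ is the maximal parabolic subgroup attached to $\alpha$.

For $\beta\in\Sigma$, let $G_\beta$ be the rank one subgroup generated by the root groups of $\pm\beta$. For $\alpha\in\Delta$, the \emph{$\alpha$-panel} of $gP$ is $gG_\alpha P/P$. Relative to any flag $\eta$, an $\alpha$-panel realizes two positions $w$ and $ws_\alpha$, which cannot both fix $\omega_\alpha$. Hence
\begin{equation}\label{eq:panel}
\text{every $\alpha$-panel contains a flag that is not $\alpha$-transverse to $\eta$.}
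\end{equation}

Let $V_\alpha$ be the subrepresentation of $\bigwedge\fg$ generated by the top exterior power of the nilradical of $P_\alpha$. It is irreducible, its highest weight is a multiple of $\omega_\alpha$ and has multiplicity one, and $V_\alpha^*\cong V_{\iota\alpha}$. Fix a Euclidean norm on it. The stabilizer of a flag $\xi$ preserves a unique line in $V_\alpha$ and a unique line in $V_\alpha^*$; let $x_\xi$ and $\varphi_\xi$ be unit vectors spanning them. Then $\zeta$ is $\alpha$-transverse to $\eta$ if and only if $\varphi_\eta(x_\zeta)\neq0$. In particular $\varphi_\xi(x_\xi)=0$.

\begin{theorem}[{Benoist \cite[\S3.6]{Ben}}]\label{thm:benoist}
Let $\Gamma$ be a Zariski-dense subgroup of a connected semisimple real linear group without compact factors. The flag variety contains a unique minimal non-empty closed $\Gamma$-invariant set $\Lambda$, the \emph{limit set}. The pairs $(\gamma^+,\gamma^-)$ of attracting and repelling flags of the loxodromic elements $\gamma\in\Gamma$ form a dense subset of $\Lambda\times\Lambda$.
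\end{theorem}

The set $\Lambda$ is Zariski-dense, and by minimality it is covered by finitely many translates of any of its non-empty open subsets. So these subsets are Zariski-dense too, and the generic flags of $\Lambda$ are dense in $\Lambda$.

\subsection{From good flags to partners}
\begin{definition}
Let $h\in G\setminus\{1\}$ and $\alpha\in\Delta$. A flag $\xi$ is \emph{$\alpha$-good for $h$} if, in $V_\alpha$,
\[
\inf\big\{\,|\varphi_\xi(h^mx_\xi)|/\|h^m\| \;:\; m\in\Z,\ h^m\neq1\,\big\}>0 .
\]
It is \emph{good} if it is $\alpha$-good for some $\alpha$.
\end{definition}

The functions $(\eta,\zeta)\mapsto|\varphi_\eta(h^mx_\zeta)|/\|h^m\|$ are equicontinuous, so good flags form an open set.

\begin{proposition}\label{prop:partners}
Let $\Gamma$ be a Zariski-dense subgroup of a connected semisimple real linear group $\cG$ without compact factors, and let $F\subset\Gamma\setminus\{1\}$ be finite. Let $\xi\in\Lambda$. Suppose that for each $h\in F$, the group $\langle h\rangle$ embeds in an adjoint simple quotient of $\cG$ in which the image of $\xi$ is good for the image of $h$. Then the common partners of the elements of $F$ are dense in $\Gamma$.
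\end{proposition}

\begin{proof}
Let $\Gamma_0$ be a normal subgroup of finite index in $\Gamma$, and let $\gamma_0\in\Gamma$. Choose a loxodromic $\gamma\in\Gamma_0$ with both $\gamma^\pm$ very close to $\xi$. Let $y\in\gamma_0\Gamma_0$ be such that $y\gamma^+$ is opposite to $\gamma^-$; these $y$ are Zariski-dense. Put $g_j=\gamma^jy\gamma^j\in\gamma_0\Gamma_0$. We claim that $g_j$ is a common partner for all large $j$.

Fix $h\in F$ and work in the representation $V_\alpha$ given by the hypothesis. Write $x_\pm=x_{\gamma^\pm}$ and $\varphi_\pm=\varphi_{\gamma^\pm}$. By equicontinuity, there is $c>0$ such that $|\varphi_\mp(x_\pm)|\geq2c$ and $|\varphi_\epsilon(h^mx_{\epsilon'})|\geq2c\|h^m\|$ for all signs $\epsilon,\epsilon'$ and all $h^m\neq1$. In the projective space of $V_\alpha$, put
\[
K_\pm=\{[v]:|\varphi_\mp(v)|\geq c\|v\|\},\qquad K=K_+\cap K_- .
\]
Small neighborhoods $O_\pm$ of $[x_\pm]$ satisfy $O_\pm\subset K_\pm\setminus K_\mp$, and $h^mO_\pm\subset K$ whenever $h^m\neq1$. By the choice of $y$, the operators $g_j^{\pm1}/\|g_j^{\pm1}\|$ converge up to sign to $x_\pm\otimes\varphi_\mp$. So $g_j^{\pm1}K_\pm\subset O_\pm$ for large $j$, and every non-zero power of $g_j$ maps $K$ into $O_+\cup O_-$. The claim follows from the ping-pong lemma.

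The Zariski closure of $\{\gamma^j:j\geq j_0\}$ is a closed subsemigroup, hence contains $1$. So $y$ lies in the Zariski closure of $\{g_j:j\geq j_0\}$. The common partners in $\gamma_0\Gamma_0$ are therefore Zariski-dense.
\end{proof}

\subsection{Torsion elements}
The use of the highest short root in the next proof comes from the study of identities with constants \cite{Tom,Gor}.

\begin{proposition}\label{prop:torsion}
If $h\in G\setminus\{1\}$ has finite order, then generic flags are good for $h$.
\end{proposition}

\begin{proof}
Let $\mathbf G$ be a simple factor of the complexification of $G$, so that $G$ embeds Zariski-densely in $\mathbf G$. Choose a maximal torus and positive roots of $\mathbf G$ compatible with $\fa$ and $\Delta$. Let $\lambda$ be the highest short root (the highest root, if there is one root length), and $V$ the irreducible representation of highest weight $\lambda$. Let $x\in V$ and $\varphi\in V^*$ be highest weight vectors. The restriction $\chi$ of $\lambda$ to $\fa$ is dominant and non-zero, and $w_0\chi=-\chi$. Fix $\alpha\in\Delta$ not orthogonal to $\chi$.

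Let $g\neq1$ be a power of $h$. The short roots are conjugate and generate the root lattice. So $g$ is conjugate in $\mathbf G$ to an element $s$ of the torus with $\lambda(s)\neq1$. In turn, $s$ is conjugate to $vs$ with $v\neq1$ in the root group of $-\lambda$. Under the $\SL_2$ attached to $\lambda$, the vector $x$ generates a module with weights $\lambda,0,-\lambda$, so $\varphi(vsx)\neq0$. By Zariski density, $\varphi(z^{-1}gzx)\neq0$ for generic $z\in G$.

Write $z^{-1}gz\in PwP$. The group $P$ preserves the restricted weight space $V_\chi\ni x$. It also preserves the sum of the restricted weight spaces other than $V_{-\chi}$, on which $\varphi$ vanishes. Hence $w\chi=-\chi$. So $\pos(zP,gzP)=w_0w$ fixes $\chi$, and therefore fixes $\omega_\alpha$. As $h$ has finitely many powers, generic flags are $\alpha$-good.
\end{proof}

\section{The dynamics of a cyclic group on flags}\label{sec:cyclic}

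Throughout this section, $h\in G$ generates an infinite discrete subgroup. We describe the limits of $h^m\xi$, and isolate a condition under which they can be controlled.

\subsection{The limit map}
Write the Jordan decomposition $h=\kappa au$, with $\kappa$ elliptic, $a=\exp H$ hyperbolic and $u$ unipotent. The Jacobson--Morozov theorem gives a morphism $\psi\colon\SL_2(\R)\to G$ that centralizes $\kappa$ and $H$ and sends $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ to $u$. It is trivial if $u=1$. Put
\[
Y=d\psi\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right],\qquad\sigma=\psi\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right].
\]
After a conjugation, $H,Y\in\fa$ and $H+\epsilon Y$ is dominant for all small $\epsilon>0$. We use the following notation.
\begin{itemize}[leftmargin=2em]
\item $\theta(h)$ is the set of $\alpha\in\Delta$ with $(\alpha(H),\alpha(Y))\neq(0,0)$. It is non-empty, as $h$ is not elliptic.
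\item $L_H$ is the centralizer of $H$, and $U$ is the unipotent group whose roots are those negative on $H$. It is normalized by $L_H$.
\item $L\subset L_H$ is the centralizer of $H$ and $Y$, with Weyl group $W_L=W_{\Delta\setminus\theta(h)}$. It is a Levi factor of the parabolic subgroup $Q=LP$. Let $U_Q^-\supset U$ be the unipotent radical of the opposite of $Q$.
\item $\cR=Q/P\subset\cF$, which is the flag variety of $L$.
\item $T\subset L$ is the closure of $\langle\kappa\rangle$, and $T^0$ is its identity component.
\item $\pi$ is the projection of $V_\alpha$ onto the sum of the weight spaces on which $H$ and $Y$ take the same values as on the highest one.
\end{itemize}
The element $\sigma\in L_H$ normalizes $L$ and commutes with $T$. The element $a$ and the image under $\psi$ of the upper triangular group fix $\cR$ pointwise; in particular so does $\sigma^2$.

The set $\cF^\circ=\sigma^{-1}U_Q^-\cR$ is Zariski-open. We define the \emph{limit map} $q\colon\cF^\circ\to\cR$ by $q(\sigma^{-1}vy)=y$, for $v\in U_Q^-$ and $y\in\cR$. Note that $q(U\sigma y)=\{y\}$, and that $\pi\sigma x_\xi$ is a non-zero multiple of $x_{q(\xi)}$.

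A computation in $\SL_2(\R)$ gives, with $\bar u_m=\psi\left[\begin{smallmatrix}1&0\\1/m&1\end{smallmatrix}\right]$,
\[
h^m=\bar u_m\,\exp\big(mH+(\log m)Y\big)\,\sigma\kappa^m\,\bar u_m\qquad(m\geq1).
\]
We have $\bar u_m\to1$, and $\alpha(mH+(\log m)Y)$ tends to $+\infty$ if $\alpha\in\theta(h)$ and is zero otherwise. Therefore, as $m\to+\infty$:
\begin{equation}\label{eq:limits}
\begin{gathered}
\text{$h^m/\|h^m\|$ accumulates exactly on the normalized operators $t\pi\sigma$, $t\in T$;}\\
\text{$h^m\xi$ accumulates exactly on the orbit $Tq(\xi)$, for $\xi\in\cF^\circ$.}
\end{gathered}
\end{equation}
Finally, a generic flag lies in $Qw_0P$, whence
\begin{equation}\label{eq:WL}
\pos(\xi,y)\in W_L\qquad\text{for generic $\xi$ and all $y\in\cR$.}
\end{equation}

\begin{definition}
A flag $\xi$ is \emph{$\alpha$-stable for $h$} if $\liminf_{m\to+\infty}|\varphi_\xi(h^mx_\xi)|/\|h^m\|>0$ in $V_\alpha$.
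\end{definition}

This is an open condition. By \eqref{eq:limits}, a flag $\xi\in\cF^\circ$ is $\alpha$-stable if and only if all of $Tq(\xi)$ is $\alpha$-transverse to $\xi$. By duality, being $\alpha$-stable for $h^{-1}$ is the same as being $\iota\alpha$-stable for $h$.

\begin{lemma}\label{lem:stablegood}
Suppose that for each $m\neq0$, the flag $h^m\xi$ is $\alpha$-transverse to $\xi$ for generic $\xi$. If $\xi_0$ is $\alpha$-stable for $h$ and $h^{-1}$, then all generic flags near $\xi_0$ are $\alpha$-good for $h$.
\end{lemma}

\begin{proof}
By equicontinuity, the required lower bound holds on a neighborhood of $\xi_0$ for all but finitely many $m$. Each remaining $m\neq0$ imposes a generic condition.
\end{proof}

\subsection{Decoupling}
Stability involves $\xi$ twice, through $\varphi_\xi$ and through $q(\xi)$. We want to treat these two occurrences as independent.

Let $\cR_\alpha=\{[x_y]:y\in\cR\}\subset\mathbf P(\pi V_\alpha)$, and let $q_\alpha(\xi)=[x_{q(\xi)}]$. Let $p(\xi)$ be the class of the restriction of $\varphi_\xi$ to $\pi V_\alpha$, when this restriction is non-zero. The map $p$ takes values in the compact orbit $\cR_\alpha^*=L\cdot p(w_0P)$: this is clear on $Qw_0P$, and follows in general by continuity. For $l\in L$ we have
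\begin{equation}\label{eq:equivariance}
p(l\xi)=l\,p(\xi),\qquad q_\alpha(l\xi)=\sigma l\sigma^{-1}q_\alpha(\xi).
\end{equation}
We say that $\alpha$ is \emph{decoupled for $h$} if the image of $(p,q_\alpha)$ in $\cR_\alpha^*\times\cR_\alpha$ has non-empty interior. Put
\[
\cB_\alpha=\{([\varphi],[x])\in\cR_\alpha^*\times\cR_\alpha:\varphi(tx)=0\text{ for some }t\in T\}.
\]
This set is closed, and it is semialgebraic because compact linear groups are algebraic. Its boundary lies in a proper algebraic subset. Hence, if $\alpha$ is decoupled,
\begin{equation}\label{eq:dichotomy}
\text{a generic $\xi$ is $\alpha$-stable, or $(p(\xi),q_\alpha(\xi))$ lies in the interior of $\cB_\alpha$.}
\end{equation}

The following condition will imply decoupling.
\begin{enumerate}[leftmargin=4em]
\item[\Cond{\alpha}] For all $y,y'\in\cR$, the flag $y'$ is $\alpha$-transverse to some flag of $U\sigma y$.
\end{enumerate}
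Applying $(v\sigma)^{-1}$ to the pair $(y',v\sigma y)$ shows that \Cond{\alpha} and \Cond{\iota\alpha} are equivalent.

\begin{lemma}\label{lem:consequences}
Suppose that \Cond{\alpha} holds.
\begin{enumerate}
\item For each $m\neq0$ and generic $\xi$, the flag $h^m\xi$ is $\alpha$-transverse to $\xi$.
\item For generic $\xi$, the flag $q(\xi)$ is $\alpha$-transverse to $\xi$.
\item The root $\alpha$ is decoupled for $h$.
\item If $T^0$ fixes the $\alpha$-vertex and the $\iota\alpha$-vertex of some $y\in\cR$, then $h$ has an $\alpha$-good flag.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since \Cond{\iota\alpha} also holds, we may assume $m\geq1$. It is enough to find one conjugate $g'$ of $h^m$ and one flag $y$ such that $g'y$ is $\alpha$-transverse to $y$. Let $g=\sigma h^m\sigma^{-1}$. Its eigenvalues on the Lie algebra of $U$ have modulus less than $1$, so $v\mapsto v^{-1}gvg^{-1}$ is a bijection of the nilpotent group $U$. Thus $vg$ is conjugate to $h^m$ for every $v\in U$. Write $\sigma u^m\sigma^{-1}=b\sigma b'$, with $b,b'$ images of upper triangular matrices. For $y\in\cR$,
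\[
\pos(y,vgy)=\pos\big(y,(b^{-1}vb)\,\sigma\kappa^my\big).
\]
By \Cond{\iota\alpha}, this position fixes $\omega_\alpha$ for a suitable $v$.

(ii) Taking $y'=y$ in \Cond{\alpha} gives one such $\xi$, and the condition is Zariski-open.

(iii) Fix $y\in\cR$. The stabilizer $B$ of $\sigma y$ in $L$ is a minimal parabolic subgroup, so it is also the stabilizer of some $y'\in\cR$. The set of $[\varphi]\in\cR_\alpha^*$ with $\varphi(x_{y'})\neq0$ is the open $B$-orbit. The set $p(U\sigma y)$ is $B$-invariant and meets this orbit by \Cond{\alpha}, so it contains it. Hence each fiber over $\cR_\alpha$ of the semialgebraic image of $(p,q_\alpha)$ has non-empty interior, and so does the image.

(iv) The flags $ty$, $t\in T$, have finitely many vertices of types $\alpha$ and $\iota\alpha$. By \Cond{\alpha} and \Cond{\iota\alpha}, for generic $v\in U$ they are all $\alpha$- and $\iota\alpha$-transverse to $\xi=v\sigma y$. Since $q(\xi)=y$, the flag $\xi$ is $\alpha$-stable for $h$ and $h^{-1}$. Now use (i) and Lemma~\ref{lem:stablegood}.
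\end{proof}

\subsection{Checking the condition}
The element $\sigma$ conjugates $Y$ to $-Y$ within $L_H$. So there is $w_Y$ in the Weyl group of $L_H$ that sends $Y$ to $-Y$ and preserves the set of positive roots of $L$. We have $\sigma\cR=w_Y\cR$.

\begin{lemma}\label{lem:criteria}
Each of the following implies \Cond{\alpha}:
\begin{enumerate}
\item $\alpha$ and $\iota\alpha$ belong to $\theta(h)$;
\item $P$ is $\alpha$-transverse to some flag of $Uw_YP$;
\item $P$ is $\alpha$-transverse to some flag of $UP$;
\item $\Sigma$ is reduced and simply laced, and there are pairwise orthogonal roots $\beta_i$, all positive on $H$, such that $\omega_\alpha+\omega_{\iota\alpha}=\sum_i\langle\omega_\alpha,\beta_i^\vee\rangle\beta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The parabolic subgroup $Q\cap L_H$ of $L_H$ is opposite to its conjugate by $\sigma$. So $(Q\cap L_H)U\sigma\cR$ is open in $\cF$, and contains a flag opposite to $P$. Hence some $y'\in\cR$ is opposite to some $v\sigma y$. By assumption, the $\alpha$-vertex of $y'$ and the $\iota\alpha$-vertex of $v\sigma y$ do not depend on $y',y\in\cR$.

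(ii) Consider the pairs $(y',z)\in\cR\times\sigma\cR$ such that $y'$ is $\alpha$-transverse to no flag of $Uz$. They form a closed $L$-invariant set. Both factors are copies of the flag variety of $L$, and $L\cap P$ fixes both $P$ and $w_YP$. So this set is empty or contains the unique closed orbit $L\cdot(P,w_YP)$.

(iii) Argue as in (ii), with $L_H$ acting on two copies of $L_HP/P\supset\cR\cup\sigma\cR$.

(iv) The groups $G_{\beta_i}$ commute. If $v_i\neq1$ lies in the root group of $-\beta_i$, then $\prod v_i\in U\cap PwP$ with $w=\prod s_{\beta_i}$. The hypothesis says that $w\omega_\alpha=-\omega_{\iota\alpha}$, that is, $w_0w$ fixes $\omega_\alpha$. As $w$ is an involution, (iii) applies.
\end{proof}

\begin{definition}
We call $h$ \emph{balanced} if $\theta(h)\cap\iota\theta(h)\neq\emptyset$, and \emph{unbalanced} otherwise.
\end{definition}

We have $\theta(h^{-1})=\iota\theta(h)$. The set of simple roots of $L_H$ that do not vanish on $Y$ is stable under the opposition involution of $L_H$, since $Y$ is conjugate to $-Y$. In particular, $h$ is balanced if $H=0$.

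Unbalanced elements only exist if $\iota\neq1$. Then $\Sigma$ has one of the following types.
\begin{itemize}[leftmargin=2em]
\item $\mathrm A_r$ with $r\geq2$. Here $G=\PSL_{r+1}(\K)$ with $\K=\R,\C,\mathbb H$, or $G=\mathrm E_{6(-26)}$ and $r=2$.
\item $\mathrm D_r$ with $r\geq5$ odd, or $\mathrm E_6$. Here $G$ is split or complex.
\end{itemize}
In these types the root multiplicity is $1$ if $G$ is split, and even otherwise. We number the simple roots as in \cite{Bou} and identify $\alpha_i$ with $i$. In $\mathrm E_6$ the diagram is the chain $1,3,4,5,6$, with $2$ attached to $4$. Put
\[
J=\{1,3,5,\dots,r-2\}\ \text{ in type $\mathrm D_r$},\qquad J=\{3,4,5\}\ \text{ in type $\mathrm E_6$}.
\]
In both cases $J$ is stable under $\iota$.

\begin{lemma}\label{lem:list}
Let $h$ be unbalanced.
\begin{enumerate}
\item In type $\mathrm A_r$, conditions \Cond{1} and \Cond{r} hold.
\item In type $\mathrm D_r$, we have $u=1$, the set $\theta(h)$ is $\{r-1\}$ or $\{r\}$, and \Cond{\alpha} holds for $\alpha\notin J$.
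\item In type $\mathrm E_6$, the set $\theta(h)$ is, up to $\iota$, one of $\{1\}$, $\{3\}$, $\{1,3\}$, $\{1,5\}$, and \Cond{\alpha} holds for $\alpha\notin J$. If $\alpha_3(H)>0$ or $\alpha_5(H)>0$, then \Cond{\alpha} holds for all $\alpha$. Otherwise either $u=1$, or $\theta(h)=\{1,5\}$ up to $\iota$ and \Cond{4} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $H\neq0$. We apply Lemma~\ref{lem:criteria}(iv). For (i), use the highest root. For (ii), the set $\theta(h)$ contains no root fixed by $\iota$, so it is as stated and $Y=0$. Then $H$ is a positive multiple of $(1,\dots,1,\pm1)$; use the roots $e_1+e_2,\ e_3+e_4,\dots,\ e_{r-2}+e_{r-1}$.

For (iii), the list of the sets $\theta(h)$ is immediate. Writing roots by their coefficients, put
\begin{align*}
\beta_1&=(1,2,2,3,2,1),&\beta_2&=(1,0,1,1,1,1),&\beta_3&=(0,0,1,1,1,0),\\
\delta_0&=(0,1,1,2,2,1),&\delta_1&=(1,1,1,2,1,1),&\delta_2&=(1,1,2,2,1,0).
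\end{align*}
Each row consists of pairwise orthogonal roots, and
\[
\omega_2=\beta_1,\quad\omega_1+\omega_6=\beta_1+\beta_2,\quad\omega_3+\omega_5=2\beta_1+\beta_2+\beta_3,\quad\omega_4=\delta_0+\delta_1+\delta_2 .
\]
The roots $\beta_1,\beta_2$ are positive on $H$, which gives \Cond{\alpha} for $\alpha\notin J$. If $\alpha_3(H)>0$ or $\alpha_5(H)>0$, all six roots are positive on $H$, which gives \Cond{\alpha} for every $\alpha$.

Otherwise we may assume, up to $\iota$, that $\alpha_1$ is the only simple root positive on $H$. Suppose $u\neq1$. The opposition involution of $L_H$, which has type $\mathrm D_5$, exchanges $2$ and $3$. So $\theta(h)\neq\{1,3\}$, and $\theta(h)=\{1,5\}$. The root $\delta_0$ of $L_H$ is orthogonal to $\alpha_2,\alpha_3,\alpha_4,\alpha_6$. Hence $Y$ is a multiple of $\delta_0^\vee$ and $w_Y=s_{\delta_0}$. Since $\delta_1,\delta_2$ are positive on $H$, the set $Uw_Y$ meets $Ps_{\delta_0}s_{\delta_1}s_{\delta_2}P$. This product of reflections is an involution sending $\omega_4$ to $-\omega_4$, so Lemma~\ref{lem:criteria}(ii) gives \Cond{4}.
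\end{proof}

\begin{proposition}\label{prop:generic}
Suppose that $h$ is balanced, or that $T$ is finite, or that $G$ has real rank two and is not $\SL_3(\R)$. Then for every Zariski-dense subgroup of $G$, the flags of $\Lambda$ that are good for $h$ are dense in $\Lambda$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:stablegood} and~\ref{lem:consequences} and by \eqref{eq:dichotomy}, it suffices to find $\alpha$ such that, for both $h$ and $h^{-1}$, condition \Cond{\alpha} holds and $\cB_\alpha$ has empty interior.

If $h$ is balanced, take $\alpha\in\theta(h)\cap\iota\theta(h)$. Then \Cond{\alpha} holds by Lemma~\ref{lem:criteria}(i), and $\cB_\alpha$ is empty because $\cR_\alpha$ and $\cR_\alpha^*$ are points. If $h$ is unbalanced, take $\alpha=\alpha_1$ in type $\mathrm A$ and $\alpha=\alpha_2$ otherwise, and use Lemma~\ref{lem:list}. When $T$ is finite, $\cB_\alpha$ is a proper algebraic subset. In the remaining case $\Sigma$ has type $\mathrm A_2$ and $G$ is not split. Then $\cR_\alpha$ and $\cR^*_\alpha$ are points, or they are spheres of dimension at least $2$ and each point of $\cR_\alpha$ is annihilated by exactly one point of $\cR_\alpha^*$. A torus has no open orbit on such a sphere, so $\cB_\alpha$ has empty interior.
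\end{proof}

\section{Limit sets that are not full}\label{sec:notfull}

Let $\Gamma<G$ be Zariski-dense, with limit set $\Lambda$. The aim of this section is the following result.

\begin{proposition}\label{prop:notfull}
Suppose that $\Lambda\neq\cF$, and let $h\in\Gamma$ be unbalanced. Then the flags of $\Lambda$ that are good for $h$ are dense in $\Lambda$.
\end{proposition}

\subsection{Saturation}
We say that $\alpha\in\Delta$ is \emph{saturated} if $\Lambda$ is a union of $\alpha$-panels. The flags whose $\alpha$-panel lies in $\Lambda$ form a closed invariant subset of $\Lambda$. So $\alpha$ is saturated as soon as $\Lambda$ contains one $\alpha$-panel. If all simple roots are saturated, then $\Lambda=\cF$.

That an irrational rotation can force the limit set to be full was observed in $\SL_3(\R)$ by Dey and Hurtado \cite[\S5]{DH}. The next lemma, a form of Palis' inclination lemma \cite{Pal}, gives a general mechanism.

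\begin{lemma}[Crossing]\label{lem:crossing}
Let $Z\subset\Lambda$ be an orbit of a compact subgroup of $G$, and let $O\subset\cF$ be an open set meeting $\Lambda$. Suppose that for every $\eta\in O$, some flag of $Z$ is not $\alpha$-transverse to $\eta$. Then $\alpha$ is saturated.
\end{lemma}

\begin{proof}
For $w\in W$, the set $\{(\eta,\zeta)\in\cF\times Z:\pos(\eta,\zeta)=w\}$ is a semialgebraic manifold. A flag $\eta$ is a regular value of its first projection exactly when $Z$ meets the cell $\{\zeta:\pos(\eta,\zeta)=w\}$ transversally, in the sense of differential topology. By Sard's theorem and Theorem~\ref{thm:benoist}, there is a loxodromic $\gamma\in\Gamma$ such that $\gamma^-$ lies in $O$ and is a regular value for every $w$. After a conjugation, $\gamma\in MA$, $\gamma^+=P$ and $\gamma^-=w_0P$. Then $Z$ meets transversally some cell $N^-wP$ with $w\omega_\alpha\neq\omega_\alpha$.

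Put $N_w^-=N^-\cap wN^-w^{-1}$ and $N_w=N\cap wN^-w^{-1}$. The map $(v,v')\mapsto vv'wP$ is a chart $N_w^-\times N_w\to\cF$, in which the cell is $\{v'=1\}$. In this chart $\gamma$ acts by conjugation, contracting $N_w^-$ and expanding $N_w$. By transversality, a compact piece of $Z$ projects onto a neighborhood of $1$ in $N_w$. So the sets $\gamma^jZ\subset\Lambda$ accumulate on every point of $N_wwP=PwP/P$. Thus $\Lambda$ contains the closure of $PwP/P$. Since $s_\alpha$ occurs in a reduced word for $w$, this closure contains the $\alpha$-panel of $P$.
\end{proof}

\begin{corollary}\label{cor:decoupled}
Let $h\in\Gamma$ generate an infinite discrete subgroup. If $\alpha$ is decoupled for $h$ and is not saturated, then generic flags of $\Lambda$ are $\alpha$-stable for $h$.
\end{corollary}

\begin{proof}
By \eqref{eq:dichotomy}, we must exclude that $(p(\xi),q_\alpha(\xi))$ is interior to $\cB_\alpha$ for some $\xi\in\Lambda\cap\cF^\circ$. In that case Lemma~\ref{lem:crossing} would apply to a neighborhood $O$ of $\xi$ and to $Z=Tq(\xi)$, which lies in $\Lambda$ by \eqref{eq:limits}.
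\end{proof}

\subsection{Spreading saturation}
It may happen that no unsaturated root is known to be decoupled. We then use the saturated roots to restrict the positions that occur in $\Lambda$.

Call $w\in W$ \emph{ubiquitous} if for every $\eta\in\Lambda$ there is $\zeta\in\Lambda$ with $\pos(\eta,\zeta)=w$. By minimality, it is enough to check this for $\eta$ in a non-empty open subset of $\Lambda$.

\begin{lemma}\label{lem:ubiquitous}
Let $h\in\Gamma$ generate an infinite discrete subgroup, and let $m\in\Z$. For generic $\xi\in\Lambda$, the position $\pos(\xi,h^m\xi)$ and all the positions $\pos(\xi,tq(\xi))$, $t\in T$, are ubiquitous.
\end{lemma}

\begin{proof}
For $w\in W$, let $X_w$ be the set of $\xi\in\cF^\circ$ for which one of these positions equals $w$. It is semialgebraic, so a generic flag that belongs to $X_w$ is interior to it. For $\eta\in\Lambda\cap X_w$, the flags $h^m\eta$ and $tq(\eta)$ lie in $\Lambda$. So $w$ is ubiquitous as soon as $\Lambda$ meets the interior of $X_w$.
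\end{proof}

\begin{lemma}[Spreading]\label{lem:spreading}
Suppose that $\Sigma$ is reduced and simply laced. Let $w$ be ubiquitous, and let $\delta\in\Delta$ be such that $\delta$ and $\iota\delta$ are saturated. If $\langle w\omega_\alpha,\delta^\vee\rangle=\pm1$, then $\alpha$ is saturated.
\end{lemma}

\begin{proof}
Let $\Omega=\{g\in G:gP\in\Lambda,\ gw_0P\in\Lambda\}$. Let $\gamma\in\Gamma$ be loxodromic, with $(\gamma^+,\gamma^-)=(gP,gw_0P)$. By ubiquity there is $\zeta\in\Lambda\cap gN^-wP$, and $\gamma^j\zeta\to gwP$. So $gwP\in\Lambda$. By Theorem~\ref{thm:benoist} and continuity, the same holds for every $g\in\Omega$.

Since $\delta$ and $\iota\delta$ are saturated, $\Omega G_\delta=\Omega$. Hence, for $g\in\Omega$, the limit set contains
\[
Z=gG_\delta wP/P=gwG_\beta P/P,\qquad\beta=\pm w^{-1}\delta,
\]
which is an orbit of a compact subgroup. We choose the sign so that $\alpha$ has coefficient $1$ in $\beta$.

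We claim that $\beta=v\alpha$ for some $v\in W_{\Delta\setminus\{\alpha\}}$. Indeed, let $\beta'$ have minimal height in the orbit of $\beta$ under this group. Then $(\beta',\alpha')\leq0$ for all simple $\alpha'\neq\alpha$. So $(\beta',\beta')\leq(\beta',\alpha)$, which forces $\beta'=\alpha$.

As $v\in P_\alpha$, the set $Z$ has the same $\alpha$-vertices as the $\alpha$-panel of $gwvP$. By \eqref{eq:panel}, Lemma~\ref{lem:crossing} applies with $O=\cF$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:notfull}}
Let $\Xi\neq\emptyset$ be the set of simple roots that are not saturated. We will choose $\alpha\in\Xi$ and prove the following for every unbalanced $h\in\Gamma$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for each $m\neq0$ and generic $\xi$, the flag $h^m\xi$ is $\alpha$-transverse to $\xi$;
\item generic flags of $\Lambda$ are $\alpha$-stable for $h$.
\end{enumerate}
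Applied to $h$ and $h^{-1}$, this proves the proposition, by Lemma~\ref{lem:stablegood}. If \Cond{\alpha} holds for $h$, then (a) and (b) follow from Lemma~\ref{lem:consequences} and Corollary~\ref{cor:decoupled}. By Lemma~\ref{lem:list}, we may therefore assume that $1,r\notin\Xi$ in type $\mathrm A_r$, and that $\Xi\subset J$ in the other types. Note that $\pos(\xi,h^m\xi)$ and $\pos(\xi,q(\xi))$ are constant for generic $\xi$. By Lemma~\ref{lem:ubiquitous}, these \emph{generic positions} are ubiquitous.

\medskip
\noindent\underline{Case A:} $\Sigma$ has type $\mathrm A_r$.
\smallskip

Now $r\geq3$, so $G=\PSL_n(\K)$ with $n=r+1$, and $W$ is the symmetric group. Let $k\geq2$ be minimal such that $k\in\Xi$ or $n-k\in\Xi$. Applying the automorphism $g\mapsto(g^*)^{-1}$ to $\Gamma$ if needed, we may assume $k\in\Xi$, and we take $\alpha=\alpha_k$. Write $[1,k]=\{1,\dots,k\}$. The weight $w\omega_k$ is the indicator function of $w[1,k]$, up to a constant. Lemma~\ref{lem:spreading}, applied with $\delta=\alpha_1,\dots,\alpha_{k-1}$, shows that
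\begin{equation}\label{eq:allornothing}
\text{if $w$ is ubiquitous and $w[1,k]$ meets $[1,k]$, then $w\omega_k=\omega_k$.}
\end{equation}
By \Cond{1} and Lemma~\ref{lem:consequences}, the generic positions of $(\xi,h^m\xi)$ and $(\xi,q(\xi))$ fix $1$. So they fix $\omega_k$. This proves (a), and shows that $q(\xi)$ is $\alpha$-transverse to $\xi$ for generic $\xi$.

Let $E\subset\K^n$ be the top eigenspace of $H+\epsilon Y$, and let $d=\dim_\K E$. If $d\leq k$, every $w\in W_L$ preserves $[1,d]\subset[1,k]$. Then (b) follows from \eqref{eq:WL}, Lemma~\ref{lem:ubiquitous} and \eqref{eq:allornothing}.

If $d>k$, then $\cR_\alpha$ and $\cR_\alpha^*$ are the Grassmannians of subspaces of dimension $k$ and of codimension $k$ in $E$. We show that $\alpha$ is decoupled, which gives (b) by Corollary~\ref{cor:decoupled}. Suppose first that $\sigma E\neq E$. Under the action \eqref{eq:equivariance}, the subgroup $\SL(E)\times\SL(\sigma E)$ is transitive on $\cR_\alpha^*\times\cR_\alpha$, so $(p,q_\alpha)$ is onto. Suppose now that $\sigma E=E$. Then the highest weight of $Y$ on the top eigenspace of $H$ is zero, so $\SL_2(\R)$ acts trivially on $E$, and $\SL(E)$ acts diagonally on $\cR_\alpha^*\times\cR_\alpha$. We have just seen that the image of $(p,q_\alpha)$ contains a pair of complementary subspaces. Hence it contains the open orbit.

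\medskip
\noindent\underline{Case B:} $\Sigma$ has type $\mathrm D_r$ or $\mathrm E_6$.
\smallskip

Take any $\alpha\in\Xi\subset J$. Every $\delta\in\Delta\setminus J$ is saturated, and so is $\iota\delta$. Let $I=J$, or, in type $\mathrm E_6$, let $I$ be one of $J$, $\{2,3,4,6\}$, $\{1,2,4,5\}$. We claim that
\begin{equation}\label{eq:claim}
\text{every ubiquitous $w\in W_I$ fixes $\omega_\alpha$.}
\end{equation}
Suppose not. Then $\alpha\in I$ and $w\omega_\alpha=\omega_\alpha-\sum_{i\in I}c_i\alpha_i$ with $c_\alpha\geq1$. We exhibit $\delta\in\Delta\setminus J$ with $\langle w\omega_\alpha,\delta^\vee\rangle=\pm1$, which contradicts Lemma~\ref{lem:spreading}.

In type $\mathrm D_r$ the roots of $J$ are pairwise orthogonal. So $w\omega_\alpha=\omega_\alpha-\alpha$, and for $\alpha=\alpha_j$ we take $\delta=\alpha_{j+1}$. In type $\mathrm E_6$, we may assume by symmetry that $I\neq\{1,2,4,5\}$. The component of $\alpha$ in $I$ is the chain $3,4,5$ or the chain $3,4,2$. The coefficients at the two ends of the chain are $0$ or $1$, and $c_1=c_6=0$. If $c_3=1$, take $\delta=\alpha_1$. If $c_5=1$, take $\delta=\alpha_6$. Otherwise $\alpha=\alpha_4$ and $c_4=1$, and $\delta=\alpha_2$ gives the value $1-2c_2=\pm1$. This proves \eqref{eq:claim}.

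Since \Cond{\delta} holds for $\delta\notin J$, the generic positions of $(\xi,h^m\xi)$ and $(\xi,q(\xi))$ lie in $W_J$. By \eqref{eq:claim} they fix $\omega_\alpha$, which proves (a). For (b), Lemma~\ref{lem:list} leaves three possibilities.
\begin{itemize}[leftmargin=2em]
\item Condition \Cond{\alpha} holds, and we are done.
\item We have $u=1$. A generic flag is then $vy$, with $v\in U$ and $y=q(vy)\in\cR$, and we have shown that $y$ is $\alpha$-transverse to $vy$. Translating by $L_H$, Lemma~\ref{lem:criteria}(iii) gives \Cond{\alpha}.
\item The type is $\mathrm E_6$, and $W_L=W_I$ with $I=\{2,3,4,6\}$ or $\{1,2,4,5\}$. Then (b) follows from \eqref{eq:WL}, Lemma~\ref{lem:ubiquitous} and \eqref{eq:claim}.\qed
\end{itemize}

\section{Full limit sets}\label{sec:full}

When $\Lambda=\cF$, good flags need not be dense, but any one of them will do. We find one by Lemma~\ref{lem:consequences}(iv).

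\begin{proposition}\label{prop:full}
Every unbalanced $h\in G$ has a good flag, unless $G=\SL_n(\R)$ with $n$ odd and $h$ is a spiral.
\end{proposition}

\begin{proof}
We look for $\alpha$ satisfying \Cond{\alpha}, and for $y\in\cR$ whose $\alpha$-vertex and $\iota\alpha$-vertex are fixed by the torus $T^0$.

\medskip
\noindent\underline{Case A:} $G$ is not split.
\smallskip

The Bruhat cells of $\cR$ have even dimension, so its Euler characteristic is non-zero, and $T^0$ has a fixed point in $\cR$. By Lemma~\ref{lem:list}, some $\alpha$ satisfies \Cond{\alpha}.

\medskip
\noindent\underline{Case B:} $G$ is split of type $\mathrm D_r$ or $\mathrm E_6$.
\smallskip

A compact torus acting linearly on $\R^d$ has invariant subspaces of each even dimension at most $d$, and of every dimension at most $d$ if $d$ is odd. In type $\mathrm D_r$, the $2$-vertices in $\cR$ are the planes of $\R^r$, so $\alpha=\alpha_2$ works. In type $\mathrm E_6$, we may replace $h$ by $h^{-1}$, and we go through the list in Lemma~\ref{lem:list}(iii).
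\begin{itemize}[leftmargin=2em]
\item If $\theta(h)=\{1\}$, the $1$-vertex is constant on $\cR$, and the $6$-vertices are the isotropic lines of $\R^{5,5}$. A torus in $\SO(5)\times\SO(5)$ fixes a unit vector in each factor, hence an isotropic line. Take $\alpha=\alpha_1$.
\item If $\theta(h)=\{3\}$ or $\{1,3\}$, the $2$-vertices in $\cR$ are the lines of $\R^5$. Take $\alpha=\alpha_2$.
\item If $\theta(h)=\{1,5\}$, the $4$-vertices in $\cR$ are the planes of $\R^4$. Take $\alpha=\alpha_4$. Condition \Cond{4} holds, since $\alpha_5(H)>0$ or $u\neq1$.
\end{itemize}

\medskip
\noindent\underline{Case C:} $G=\PSL_n(\R)$ with $n\geq3$.
\smallskip

Lift $h$ to $\SL_n(\R)$. Then $H$ and $Y$ are diagonal in the basis $e_1,\dots,e_n$. Call \emph{levels} their joint eigenspaces, in decreasing lexicographic order. The level $E$ spanned by $e_{s+1},\dots,e_{s+d}$ has \emph{range} $[s,s+d]$, and $j$ is \emph{interior to $E$} if $s<j<s+d$. A point of $\cR$ consists of a complete flag in each level. The element $\sigma$ reverses the order of the levels inside each eigenspace of $H$, and $\sigma E\cong E$ as a $T^0$-module. The permutation $w_Y$ acts on the levels in the same way, preserving the order within each level.

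Call $E$ \emph{rotating} if it has no non-zero $T^0$-fixed vector. The $T^0$-invariant subspaces of $E$ have exactly the even dimensions if $E$ is rotating, and all dimensions otherwise. Let $S\subset[0,n]$ be the set of sums $s+j$, where $[s,s+d]$ is the range of a level having an invariant subspace of dimension $j$. Then $S$ does not omit two consecutive integers. Call $k\in[1,n-1]$ \emph{admissible} if $k,n-k\in S$.

\smallskip
\emph{Step 1: if no integer is admissible, then $h$ is a spiral.}
The set $S\cap[1,n-1]$ contains no two consecutive integers $j,j+1$, since $S$ would omit $n-j$ and $n-j-1$. So a level that is not rotating is a line, and is the first or the last level. These two levels cannot both be lines, since $1$ would be admissible. The levels cannot all be rotating, since $2$ would be admissible. So $n$ is odd, and the fixed space of $T^0$ is a line, which is the first or the last level. This line is invariant under $\SL_2(\R)$, so $Y$ vanishes on it. As the weights of $Y$ on an eigenspace of $H$ are symmetric, the line is a whole eigenspace of $H$. Finally, the fixed space of $T^0$ is the sum of the generalized eigenspaces of $h$ whose eigenvalue has a real positive power. Hence $h$ is a spiral.

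\smallskip
From now on, let $k\leq n/2$ be the least admissible integer.

\smallskip
\emph{Step 2: if $k$ is interior to $E$ and $n-k$ is interior to $E'$, then $E'\neq E$ and $E'\neq\sigma E$.}
Otherwise $E\cong E'$ as $T^0$-modules. Let their ranges be $[s,s+d]$ and $[n-s'-d,n-s']$, and put $k'=\max(s,s')<k$. Then $k'$ lies in the range of $E$, and $n-k'$ lies in that of $E'$. If $E$ is rotating, then $d$, $k-s$ and $k-s'$ are even, hence so are $k'-s$ and $k'-s'$. In all cases $k',n-k'\in S$. By minimality $k'=0$, so $E$ is the first level and $E'$ is the last. They lie in the same eigenspace of $H$, so $H=0$, a contradiction.

\smallskip
In particular $k$ and $n-k$ are not interior to the same level. So there is $y\in\cR$ whose subspaces of dimensions $k$ and $n-k$ are both $T^0$-invariant.

\smallskip
\emph{Step 3: condition \Cond{k} holds.}
Put $I=w_Y[1,k]$ and $I'=[n-k+1,n]$, and let $H_1\geq\dots\geq H_n$ be the entries of $H$. For $i\in I$ and $i'\in I'$ we have $H_i\geq H_k\geq H_{n-k+1}\geq H_{i'}$. We claim that $H_i>H_{i'}$ whenever $i\in I\setminus I'$ and $i'\in I'\setminus I$.

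We may assume $H_k=H_{n-k+1}=c$. Consider the indices of $I$ and of $I'$ that belong to the $c$-eigenspace of $H$. Those of $I$ make up some last levels of this eigenspace, together with part of $\sigma E$ if $k$ is interior to a level $E$. Those of $I'$ make up some last levels, together with part of $E'$ if $n-k$ is interior to a level $E'$. By Step 2, one of these two sets contains the other. This proves the claim.

Choose a bijection $\tau\colon I\setminus I'\to I'\setminus I$. Let $v$ send $e_i$ to $e_i+e_{\tau(i)}$ for $i\in I\setminus I'$, and fix the other basis vectors. By the claim, $v\in U$. The subspace $v\langle e_i:i\in I\rangle$ is complementary to $\langle e_1,\dots,e_{n-k}\rangle$. So $vw_YP$ is $\alpha_k$-transverse to $P$. Lemma~\ref{lem:criteria}(ii) gives \Cond{n-k}, which is equivalent to \Cond{k}.
\end{proof}

\begin{remark}\label{rem:spirals}
The exception is needed. Let $h\in\SL_n(\R)$ be a spiral whose levels have dimension at most $2$, as is automatic for $n=3$. Every $k\in[1,n-1]$ is interior to a rotating plane of $h$ or of $h^{-1}$. For that element, $Tq(\xi)$ has the same $\alpha_k$-vertices as an $\alpha_k$-panel. By \eqref{eq:panel} and openness, $h$ has no good flag. Proposition~\ref{prop:notfull} then shows that every Zariski-dense subgroup containing $h$ has full limit set. For subgroups of $\SL_3(\Z)$ this is \cite[Theorem 1.4(iii)]{DH}.

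Suppose that a spiral $h\in\SL_3(\Z)$ had a partner $\gamma\in\SL_3(\Z)$. Its characteristic polynomial is irreducible with Galois group $\mathfrak S_3$. So the Zariski closure of $\langle h\rangle$ is a maximal torus whose six roots are Galois conjugate, and the free group $\langle h,\gamma\rangle$ is Zariski-dense. It would be a finitely generated discrete subgroup of $\SL_3(\R)$ with full limit set that is not a lattice, contrary to what is suggested in \cite[Question 1.1]{DH}.
\end{remark}

\section{Free products in Zariski-dense subgroups}\label{sec:main}

We now combine the previous sections. The group $\Gamma$ need not be discrete, as long as the prescribed elements generate discrete subgroups.

\subsection{Subgroups of Lie groups}
\begin{theorem}\label{thm:single}
Let $G$ be a connected non-compact simple Lie group with trivial center, and let $\Gamma<G$ be Zariski-dense. Let $h\in\Gamma\setminus\{1\}$ generate a discrete subgroup. Then the partners of $h$ are dense in $\Gamma$, except possibly if $G=\SL_n(\R)$ with $n$ odd, $h$ is a spiral and $\Lambda=\cF$.
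\end{theorem}

\begin{proof}
The limit set contains a flag that is good for $h$. This is Proposition~\ref{prop:torsion} if $h$ has finite order, and Proposition~\ref{prop:generic} if $h$ is balanced. If $h$ is unbalanced, it is Proposition~\ref{prop:notfull} when $\Lambda\neq\cF$, and Proposition~\ref{prop:full} when $\Lambda=\cF$. We conclude by Proposition~\ref{prop:partners}.
\end{proof}

\begin{theorem}\label{thm:simultaneous}
Let $G$ and $\Gamma$ be as in Theorem~\ref{thm:single}. Let $F\subset\Gamma\setminus\{1\}$ be a finite set of elements, each generating a discrete subgroup. Their common partners are dense in $\Gamma$ in each of the following cases:
\begin{enumerate}
\item $\Lambda\neq\cF$;
\item the opposition involution is trivial;
\item $G$ has real rank two and is not $\SL_3(\R)$;
\item $G=\PSL_4(\R)$ and $F\subset\PSL_4(\Z)$;
\item each $h\in F$ is balanced or has an elliptic part of finite order.
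\end{enumerate}
\end{theorem}

\begin{proof}
In cases (i), (iii) and (v), Propositions~\ref{prop:torsion}, \ref{prop:generic} and~\ref{prop:notfull} show that the good flags of each $h\in F$ form a dense open subset of $\Lambda$. These subsets intersect, and Proposition~\ref{prop:partners} applies. Case (ii) is contained in case (v).

We show that case (iv) is contained in case (v) as well. Let $h\in\SL_4(\Z)$ be unbalanced, so that $\theta(h)$ is $\{1\}$ or $\{3\}$. Three of its eigenvalues have the same modulus, and the fourth has another modulus and is real. If all four are real, $\kappa$ has finite order. Otherwise the three are $\lambda_0\in\R$, $\lambda$ and $\bar\lambda$, with $\lambda\bar\lambda=\lambda_0^2$. A Galois automorphism $\tau$ permutes the eigenvalues and satisfies $|\tau\lambda|\,|\tau\bar\lambda|=|\tau\lambda_0|^2$. As there are only two moduli, $|\tau\lambda|=|\tau\lambda_0|$. By Kronecker's theorem the unit $\lambda/\lambda_0$ is a root of unity, so $\kappa$ again has finite order.
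\end{proof}

\begin{corollary}\label{cor:semisimple}
Let $\cG$ be a connected semisimple Lie group with trivial center, no compact factor, and no factor $\SL_n(\R)$ with $n$ odd. Let $\Gamma<\cG$ be discrete and Zariski-dense. Every element of infinite order in $\Gamma$ has a partner. A non-trivial element $h$ of finite order has a partner if and only if $\langle h\rangle$ embeds in a simple quotient of $\cG$.
\end{corollary}

\begin{proof}
The embedding condition is necessary by \cite[Proposition 2.7]{JTT}. If $h$ has infinite order, then $\langle h\rangle$ is unbounded in some simple quotient, and so embeds discretely in it. In both cases, the proof of Theorem~\ref{thm:single} gives a good flag in the limit set of the image of $\Gamma$ in that quotient. By minimality, $\Lambda$ projects onto this limit set. Apply Proposition~\ref{prop:partners}.
\end{proof}

\subsection{Bicyclic units}
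Let $R$ be the ring of integers of a number field $K$, and let $\mathsf G$ be a finite group. For $g\in\mathsf G$, let $\tilde g$ be the sum of the elements of $\langle g\rangle$. The \emph{bicyclic units} are the unipotent elements $1+\tilde gx(1-g)$ and $1+(1-g)x\tilde g$, with $x\in R\mathsf G$. They generate the group $\Bic_R(\mathsf G)$.

\begin{corollary}\label{cor:bicyclic}
Let $\beta_1,\dots,\beta_s$ be non-trivial bicyclic units. The set of $\gamma\in\Bic_R(\mathsf G)$ such that each pair $(\beta_i,\gamma)$ freely generates a free group of rank two is dense in $\Bic_R(\mathsf G)$, for the join of the Zariski and profinite topologies.
\end{corollary}

\begin{proof}
We use \cite[Lemma 6.13]{JTT} and its proof, which rests on \cite[Theorem 6.3]{JJS}. They give simple components $\mathrm M_{n_e}(D_e)$ of $K\mathsf G$, with all $n_e\geq2$, such that $\Bic_R(\mathsf G)$ lies in $\prod_e\SL_{n_e}(D_e)$. Moreover, in each factor it contains the elementary matrices with entry in some non-zero ideal of an order of $D_e$. Such an ideal spans $D_e\otimes_\Q\R$. So $\Bic_R(\mathsf G)$ is Zariski-dense in the real group $\cG=\prod_e\SL_{n_e}(D_e\otimes_\Q\R)$, which is connected and semisimple without compact factors.

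Each $\beta_i$ has a non-trivial unipotent image in some adjoint simple quotient of $\cG$. This image generates an infinite discrete subgroup, and it is balanced because $H=0$. By the proof of Proposition~\ref{prop:generic}, generic flags are stable for it and for its inverse, and each of its non-zero powers satisfies the hypothesis of Lemma~\ref{lem:stablegood}. Choose a generic flag in the limit set of $\Bic_R(\mathsf G)$. By Lemma~\ref{lem:stablegood}, a generic flag of the limit set near it is good for all the $\beta_i$ at once. Proposition~\ref{prop:partners} now gives density for the real Zariski topology, which is finer than the Zariski topology over $K$.
\end{proof}

\end{document}
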